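\documentclass[prd,aps,amsmath,amssymb]{revtex4}
\usepackage{slashed}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\ep}{\epsilon}
\newcommand{\eh}{\hat\epsilon}
\newcommand{\xb}{\bar x}
\newcommand{\bb}{\bar\beta}
\newcommand{\tb}{\bar\tau}
\newcommand{\Ct}{\tilde C}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\allowdisplaybreaks

\begin{document}

\title{Flavor-singlet contribution to $B\to\eta^{(\prime)}$ form factors at order $\alpha_s^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the flavor-singlet terms in the large-recoil relations among the three $B\to\eta^{(\prime)}$ form factors, at leading power in $1/m_b$. These terms vanish at order $\alpha_s$. They are obtained in closed form at order $\alpha_s^2$, by extending the one-loop jet function for spectator scattering to two-gluon and pure-singlet quark final states. The latter give a term proportional to $6-\pi^2$, which survives for asymptotic distribution amplitudes and is absent from previous calculations. It lowers the spectator-scattering amplitude by about 15\% in $B\to\eta'$ and 2\% in $B\to\eta$. Together with the known nonsinglet kernels, our result completes the form-factor relations for $\eta^{(\prime)}$ mesons at order $\alpha_s^2$.
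\end{abstract}

\maketitle

\section{INTRODUCTION}

The size of the flavor-singlet contribution to the $B\to\eta^{(\prime)}$ form factors, in which the spectator quark is annihilated, remains poorly known. It was introduced as a free parameter in QCD factorization \cite{BN}. Charng, Kurimoto and Li calculated it in the perturbative QCD (PQCD) approach \cite{CKL}. They found about 2\% of the $B\to\eta'$ form factors, and slightly different values for the vector and tensor currents. Light-cone sum rules later gave up to 20\% for $F_+^{B\eta'}$ \cite{BJ}, and have been extended to $F_0$ and $F_T$ and updated \cite{DM,MR}. In soft-collinear effective theory (SCET), Williamson and Zupan separated the singlet contribution into a soft-overlap part and a factorizable part, and gave the tree-level jet function for the latter \cite{WZ}. All these calculations stop at order $\alpha_s$, where the leading-twist singlet contribution is proportional to the poorly known two-gluon distribution amplitude. For nonsinglet mesons, by contrast, the relations among the form factors \cite{BF} are known at order $\alpha_s^2$ \cite{BKY,BH,BY,BBHL}.

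In this paper we carry the singlet contribution to these relations to order $\alpha_s^2$, which is its first nonvanishing order. Two new one-loop kernels are needed. One describes the production of two collinear gluons. The other, called pure singlet, describes the production of a quark-antiquark pair of any flavor through two virtual gluons. To our knowledge neither has been calculated before. We shall find that both give convergent convolutions, and that the second leaves a singlet contribution even if the two-gluon distribution amplitude vanishes. The result is stated in Eqs.~(\ref{T}), (\ref{S}) and (\ref{main}).

The soft-overlap part is common to the three form factors and cannot be computed in collinear factorization \cite{BN,WZ}. We do not determine it, and so we do not predict $F_+$ itself. What we determine is the singlet contribution to $F_0$ and $F_T$ once $F_+$ is given, with no model for parton transverse momenta and no quark-hadron duality assumption.

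Section II fixes the mixing scheme and the distribution amplitudes. In Sec.~III the two kernels are derived and renormalized, their size is estimated, and a comparison with earlier work is made. We conclude in Sec.~IV. The Appendix checks the two-gluon kernel in a second gauge.

\section{$\eta$-$\eta'$ MIXING and DISTRIBUTION AMPLITUDES}

For a meson $M=\eta,\eta'$ with momentum $P$ and a flavor $j=u,d,s$, we define $\langle M|\bar q_j\gamma^\mu\gamma_5q_j|0\rangle=-if_M^jP^\mu$ and $f_M^\Sigma=\sum_jf_M^j$. The kernels do not depend on the mixing scheme. For numerical estimates we use the quark-flavor scheme \cite{FKS},
\begin{equation}
f_\eta^{u,d}=\frac{f_q\cos\phi}{\sqrt2}\;,\quad f_\eta^s=-f_s\sin\phi\;,\quad
f_{\eta'}^{u,d}=\frac{f_q\sin\phi}{\sqrt2}\;,\quad f_{\eta'}^s=f_s\cos\phi\;,
\end{equation}
with $f_q=1.07f_\pi$, $f_s=1.34f_\pi$ and $\phi=39.3^\circ$.

Only twist-2 distribution amplitudes enter. With $\xb=1-x$, and likewise for other fractions, they read
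\begin{equation}
\phi^j(x)=6x\xb\left[1+a_2^jC_2^{3/2}(2x-1)+\dots\right]\;,\qquad
\phi^G(x)=x^2\xb^2\left[5B_2(2x-1)+\dots\right]\;.
\end{equation}
The first is symmetric under $x\leftrightarrow\xb$, and the second is antisymmetric. The singlet quark amplitude $\phi^1$, with moment $a_2^1$, is defined by $f_M^\Sigma\phi^1=\sum_jf_M^j\phi^j$.

Let $e_1$ and $e_2$ be orthogonal unit transverse vectors. Put $\Sigma=\slashed e_1\slashed e_2$, with the orientation $\slashed P\Sigma=i\slashed P\gamma_5$. The meson is projected out of a partonic amplitude by
\begin{equation}
v\,\bar u\to\frac{f_M^j}{4N_c}\,\slashed P\Sigma\,\phi^j(x)\;,\qquad
e^{a\mu}e^{b\nu}\to-\frac{C_Ff_M^\Sigma}{12}\,\frac{\delta^{ab}}{N_c^2-1}
\left(e_1^\mu e_2^\nu-e_2^\mu e_1^\nu\right)\frac{\phi^G(x)}{x\xb}\;.\label{proj}
\end{equation}
The gluon projector acts on the sum of all diagrams, crossed ones included, as in \cite{CKL}. Conventions for $\phi^G$ vary in the literature. Ours is the one in which \cite{KP,BJ}
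\begin{equation}
\frac{d}{d\ln\mu^2}\begin{pmatrix}a_2^1\\B_2\end{pmatrix}
=-a\begin{pmatrix}50/9&-5/81\\-18&11\end{pmatrix}\begin{pmatrix}a_2^1\\B_2\end{pmatrix}\;,
\qquad a\equiv\frac{\alpha_s}{4\pi}\;.\label{evol}
\end{equation}
Both off-diagonal entries will be recovered from our kernels.

On the $B$ meson side we need the leading distribution amplitude $\phi_B^+(\omega)$, through
\begin{equation}
\frac1{\lambda_B}=\int_0^\infty\frac{d\omega}{\omega}\phi_B^+(\omega)\;,\qquad
L=\lambda_B\int_0^\infty\frac{d\omega}{\omega}\phi_B^+(\omega)\ln\frac{\mu^2}{2E\omega}\;,
\end{equation}
where $E$ is the energy of the light meson.

\section{$B\to\eta^{(\prime)}$ FORM FACTORS}

The form factors $F_{+,0,T}$ are defined as in \cite{CKL}, for a current $\bar q_j\Gamma b$ whose light flavor is that of the spectator. We write $P=En$, introduce a second light-like vector with $n\cdot\bar n=2$, and set
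\begin{equation}
\rho=\frac{2E}{m_B}\;,\qquad \hat F_+=F_+\;,\qquad \hat F_0=\frac{F_0}{\rho}\;,\qquad \hat F_T=\frac{m_B}{m_B+m_M}F_T\;.
\end{equation}
We take as given the leading-power factorization formula \cite{BF,BF03}, in the notation of \cite{BY},
\begin{equation}
\hat F_i=C_i^{A}\,\xi_M+\int_0^1d\tau\,C_i^{B}(\tau)\,\Xi_M(\tau)\;.\label{fact}
\end{equation}
Here $2E\xi_M=\langle M|\bar\chi h_v|\bar B\rangle$ is the soft overlap. The quantity $2m_bE\,\Xi_M(\tau)$ is the matrix element of $\bar\chi\slashed{\cal A}_\perp h_v$, in which the gluon field carries the momentum fraction $\tau$. It factorizes into $\phi_B^+$, the twist-2 amplitudes of $M$, and a jet function. The extension of this statement to singlet mesons is given in \cite{WZ}.

Eliminating $\xi_M$, we have
\begin{equation}
\hat F_0-R_0F_+=\frac{2(1-\rho)}{\rho}H_0\;,\qquad \hat F_T-R_TF_+=-2H_T\;,\qquad
H_i=-\int_0^1d\tau\left[1+a\,k_i(\tb)\right]\Xi_M(\tau)\;.\label{rel}
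\end{equation}
The ratios $R_i=C_i^A/C_+^A$ are known to two loops \cite{BBHL}. The hard corrections $k_i$ are known too \cite{BKY,BH}. Up to $\tau$-independent terms, which will not matter, $a\,k_0$ and $a\,k_T$ are the one-loop parts of
\begin{equation}
-\frac12C_{V2}^{B'}\qquad{\rm and}\qquad\frac{C_{T4}^{B'}-\rho\,C_{V2}^{B'}-2C_{V3}^{B'}}{4\rho}\;,\label{hard}
\end{equation}
respectively. The coefficients are those in Eqs.~(9) and (10) of \cite{BH}, with $x=\rho$ and $u=\tb$ there.

At tree level one has \cite{BF,WZ}
\begin{equation}
\Xi_M(\tau)=-{\cal N}\left[f_M^j\frac{\phi^j(\tb)}{\tau}-\frac{f_M^\Sigma}{3}\frac{\phi^G(\tau)}{\tau\tb}\right]\;,\qquad
{\cal N}=\frac{\pi\alpha_sC_Ff_B}{2EN_c\lambda_B}\;,\label{tree}
\end{equation}
in our normalization of $\phi^G$. The gluonic term integrates to zero, so $H_i$ has no singlet part at order $\alpha_s$. At order $\alpha_s^2$ we need the product of $k_i$ with this term, and the one-loop singlet part of $\int d\tau\,\Xi_M$.

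The $\tau$ integral simplifies the calculation. At zero total transverse momentum, the quark equation of motion gives
\begin{equation}
\bar\psi W\,\frac{\slashed n\slashed{\bar n}}{4}=-\frac1{2E}\,\bar\chi\slashed{\cal A}_\perp\frac{\slashed{\bar n}}{2}\;,
\end{equation}
where $\psi$ is the QCD field and $W$ the Wilson line along $\bar n$. It therefore suffices to compute, in massless QCD, the amplitude ${\cal M}$ for $\bar\psi W$ to turn a spectator of momentum $\omega\bar n/2$ into two partons of momenta $xP$ and $\xb P$. Soft and collinear loops are scaleless for these momenta, so ${\cal M}$ is the bare jet function.

We cross the spectator into an outgoing quark with momentum $r=-\omega\bar n/2$ and spinor $\bar u$. Outside logarithms we use units in which $2r\cdot P=-2E\omega$ equals 1. Then $\bar u\slashed r=0$ and $\bar u\slashed P\slashed r=\bar u$. Single-gluon exchange gives
\begin{equation}
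{\cal M}=\frac{g^2C_F}{2N_c}\,\bar u\Sigma\;f_M^j\int_0^1dx\,\frac{\phi^j(x)}{\xb}\;.\label{norm}
\end{equation}
For two gluons with polarizations $e_1,e_2$ and a common color, summed over, we write
\begin{equation}
{\cal M}=g^2C_F\,\bar u\Sigma\left[t(x)-t(\xb)\right]\;,
\end{equation}
where $t(\xb)$ comes from the crossed diagrams. By Eq.~(\ref{proj}), this adds $-(f_M^\Sigma/3)\int dx\,\phi^Gt/(x\xb)$ to the factor $f_M^j\int dx\,\phi^j/\xb$ in Eq.~(\ref{norm}). Terms in $t$ that are symmetric under $x\leftrightarrow\xb$ drop out, and $\simeq$ will denote equality up to such terms. The tree value is $t=-1\simeq0$.

We now calculate the one-loop term $t=a\sum_it_i$ in $d=4-2\ep$ dimensions. We use the background-field Feynman gauge \cite{AGS}. An emission from the quark line gives $-g\gamma^\mu T^c$ times the next propagator $\slashed p/p^2$. The Wilson line gives $gT^cr^\mu/(r\cdot k)$. An external gluon with momentum $p$, inserted into a virtual gluon line of momentum $k$, gives $-g$ times the adjoint generator, one more propagator, and
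\begin{equation}
V_{\nu\mu}=2\left(k\cdot e\,g_{\nu\mu}+e_\nu p_\mu-p_\nu e_\mu\right)\;,
\end{equation}
with $\mu$ the index on the side of the source.

Several classes of diagrams do not contribute. Those in which the gluon pair is attached through a single gluon vanish by color. The four-gluon vertex vanishes for equal colors and $e_1\cdot e_2=0$. Emission from the Wilson line vanishes as $e_i\cdot r=0$. A plain gluon exchange between the Wilson line and the external quark vanishes as $\bar u\slashed r=0$, and so does a gluon with both ends on the Wilson line. Loops lying entirely between the source and the two emissions are independent of $x$.

Twelve diagrams remain. With gluon 1 emitted next to $\bar u$, they are:
\begin{itemize}
\item the self-energy between the emissions ($t_1$), the two Abelian vertex corrections ($t_2,t_3$), and the Abelian box ($t_4$);
\item a gluon running from the Wilson line to the quark between the emissions ($t_5$);
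\item the two non-Abelian vertex corrections ($t_6,t_7$), and the box with gluon 2 on the virtual gluon ($t_8$);
\item gluon 2 on a virtual gluon that starts on the Wilson line and does ($t_9$) or does not ($t_{10}$) span the emission of gluon 1;
\item both gluons on a virtual gluon that starts on the quark line ($t_{11}$) or on the Wilson line ($t_{12}$).
\end{itemize}

Let $k=\alpha P+\beta r+k_\perp$ be the momentum that the virtual gluon delivers to the quark line, and let $\kappa=k_\perp^2$. The denominators are
\begin{equation}
G_v=(k+vP)^2=(\alpha+v)\beta+\kappa\;,\qquad Q_v=(r+vP-k)^2=(v-\alpha)\bb+\kappa\;.\label{den}
\end{equation}
Angular brackets stand for $-16\pi^2i\,(\mu^2e^{\gamma_E}/4\pi)^\ep\int d^dk/(2\pi)^d$. We abbreviate $\Ct=C_F-C_A/2$, $\eh=\ep/(1-\ep)$, and
\begin{gather}
c=\left(\frac{\mu^2e^{\gamma_E}}{2E\omega}\right)^{\ep}\frac{\Gamma(1+\ep)\Gamma^2(1-\ep)}{\Gamma(1-2\ep)}\;,\qquad
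b=\frac{c}{\ep(1-2\ep)}\;,\nonumber\\
y=x^{-\ep}-1\;,\qquad \Phi=x^{-\ep}\,{}_2F_1(1,-\ep;1-2\ep;x)-1\;.
\end{gather}
The Dirac algebra needs only $k_\perp^\mu k_\perp^\nu\to\kappa g_\perp^{\mu\nu}/(2-2\ep)$, $\slashed k_\perp\slashed e\slashed k_\perp\to\eh\kappa\slashed e$, and $\gamma_\perp^\mu\Sigma\gamma_{\perp\mu}=-2(1+\ep)\Sigma$. The integrands and their values are
\begin{align}
t_1&=C_F\av{\frac{1-\ep}{G_0Q_x}}\simeq C_F(1-\ep)\,by\;,\nonumber\\
t_2&=2\Ct\av{\frac{\ep\kappa-\bb[x-(1-\ep)\alpha]}{G_0Q_0Q_x}}\simeq\Ct(1+2\ep)\,by\;,\nonumber\\
t_3&=2\Ct\av{\frac{\ep\kappa-\bb[x-\ep-(1-\ep)\alpha]}{G_0Q_xQ_1}}\simeq\Ct\,by\left(2\ep-\frac x\xb\right)\;,\nonumber\\
t_4&=2(1+\ep)C_F\av{\frac{\bb\alpha\bar\alpha+\kappa[\alpha+\eh-(1+2\eh)x]}{G_0Q_0Q_xQ_1}}\simeq2(1+\ep)C_F\,by\left(\frac{x}{\ep\xb}-2\right)\;,\nonumber\\
t_5&=2\Ct\av{\frac{\bb(x-\alpha)-\eh\kappa}{\alpha\,G_0Q_xQ_1}}\simeq-\Ct\,\frac{2by}{\ep\xb}\;,\nonumber\\
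t_6&=-C_A\av{\frac{\kappa-x\bb}{G_0G_xQ_0}}\simeq C_A\,by\left(\frac1\ep-\frac32\right)\;,\nonumber\\
t_7&=-C_A\av{\frac{\kappa+\xb\bb}{G_0G_{\xb}Q_x}}\simeq C_A\,by\left(\frac1\ep-1+\frac{x}{2\xb}\right)\;,\nonumber\\
t_8&=-C_A\av{\frac{\xb\bb(x-2\alpha)+\kappa[x+2\eh(x-\xb)]}{G_0G_{\xb}Q_0Q_x}}
\simeq C_A\,by\left[\frac2\ep-\frac2\xb-\frac{1+3\ep}{1-\ep}\,\frac{x-\xb}{\xb}\right]\;,\nonumber\\
t_9&=-C_A\av{\frac{\xb(\alpha\bb+\eh\kappa)}{(\alpha+\xb)G_0G_{\xb}Q_0Q_x}}
\simeq C_A\frac{c}{\ep^2x}\left[(\xb+\eh)\Phi-\frac{y}{(1-\ep)\xb}\right]\;,\nonumber\\
t_{10}&=C_A\av{\frac{\xb\bb+\kappa/(1-\ep)}{(\alpha+\xb)G_0G_{\xb}Q_x}}
=C_A\left\{\frac{c}{\ep^2x}\left[\eh y-(x+\eh)\Phi\right]-\frac{by}{(1-\ep)\xb}\right\}\;,\nonumber\\
t_{11}&=C_A\frac{4(\xb-x)}{1-\ep}\av{\frac{\kappa}{G_0G_xG_1Q_0}}=C_A\frac{4(x-\xb)}{\ep\xb}\,by\;,\nonumber\\
t_{12}&=C_A\frac{2(x-\xb)}{1-\ep}\av{\frac{\kappa}{(\alpha+1)G_0G_xG_1Q_0}}
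=C_A\frac{2(x-\xb)}{1-\ep}\,\frac{c}{\ep^2x}\left(\Phi-\frac y\xb\right)\;.\label{list}
\end{align}

These values are obtained as follows. Denominators of one type are linear in $v$, so Feynman parameters merge them into a single power. For $n=n_1+n_2\geq3$, and a numerator $N$ at most linear in $\beta$ and $\kappa$,
\begin{equation}
\av{\frac{N}{G_v^{n_1}Q_{v'}^{n_2}}}=\frac{b\,z^{-\ep}}{\Gamma(n_1)\Gamma(n_2)}
\left[\!\left[\,w^{n_2-1}\bar w^{n_1-1}\left\{\frac{(\ep)_{n-2}N}{(w\bar wz)^{n-2}}
+\frac{(\ep)_{n-3}\left[\partial_\alpha\partial_\beta+(1-\ep)\partial_\kappa\right]N}{(w\bar wz)^{n-3}}\right\}\right]\!\right]\;.\label{master}
\end{equation}
Here $z=v+v'$, $(\ep)_n=\Gamma(\ep+n)/\Gamma(\ep)$, and the right side is taken at $\alpha=wz-v$, $\beta=w$, $\kappa=0$. The double bracket is the normalized average over $0<w<1$ with weight $(w\bar w)^{-\ep}$. For a bubble, $\av{N(\alpha)/(G_vQ_{v'})}=bz^{-\ep}[\![N]\!]$.

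The integrations are elementary except in $t_9$, $t_{10}$ and $t_{12}$. There Eq.~(\ref{den}) is used to cancel $\beta$ and $\kappa$ against denominators. The remaining eikonal factors are expanded in geometric series, which sum to
\begin{align}
\av{\frac1{(\alpha+\xb)G_0Q_x}}&=\frac c{\ep^2}\frac{y-\Phi}{x}\;,&
\av{\frac1{(\alpha+\xb)G_{\xb}Q_x}}&=-\frac c{\ep^2}\;,\nonumber\\
\av{\frac1{(\alpha+1)G_0G_xQ_0}}&=\frac c{\ep^2}\frac{1+\Phi}{x}\;,&
\av{\frac1{(\alpha+\xb)G_0G_{\xb}Q_x}}&=\frac c{\ep^2}\frac{1-\Phi}{\xb}\;,\nonumber\\
\av{\frac1{(\alpha+\xb)G_0G_{\xb}Q_0}}&=\frac c{\ep^2}\frac{2}{\xb^{2+\ep}}\;,&
\av{\frac1{(\alpha+\xb)G_0Q_0Q_x}}&=\frac c{\ep^2}\frac{1+2y-\Phi}{x\xb}\;.
\end{align}
In $t_8$ and $t_9$ the terms containing $\xb^{-\ep}$ have been rewritten by means of $f(\xb)\simeq-f(x)$.

Adding the diagrams, we obtain to all orders in $\ep$
\begin{align}
\sum_it_i\simeq{}&C_F\,by\left[\frac1\xb-\frac{(1+\ep)(2+\ep)}{\ep}\right]
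+C_A\frac{1+\ep}{1-\ep}\,\frac c{\ep^2}\,\frac{(x-\xb)\Phi+y}{x}\nonumber\\
&+C_A\frac{2by}{\ep(1-\ep)}\left[\frac{1-\ep-\ep^2}{\xb}-(1+\ep)(2-3\ep-\ep^2)\right]\;.\label{bare}
\end{align}
The same expression is found in the light-cone gauge in the Appendix. To expand it we use
\begin{equation}
\Phi=\ep\ln\frac\xb x+\ep^2\left[\frac12\ln^2x-\frac12\ln^2\xb-D(\xb)\right]+O(\ep^3)\;,\qquad
D(x)\equiv\ln x\ln\xb+2\Li(\xb)\;,
\end{equation}
which gives
\begin{equation}
\sum_it_i\simeq c\left\{\left(2C_F-\frac{C_A}\xb\right)\left(\frac{\ln x}\ep-\frac{\ln^2x}2\right)
+C_F\left(7-\frac1\xb\right)\ln x+C_A\frac{(\xb-x)D(x)-2x\ln x}{\xb}\right\}\;.\label{exp}
\end{equation}

We turn to the renormalization. Since the $\tau$-integrated tree kernel vanishes, the renormalization of the coupling and of $\phi_B^+$, and the diagonal renormalization of $\phi^G$, play no role. Two counterterms are left.

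The first is the $\tau$-dependent part of the renormalization of the SCET current. It is fixed by the term $-4\Ct\ln(2E/\mu)\ln\tb/\tau$, which both functions $k_i(\tb)$ in Eq.~(\ref{hard}) contain. Acting on the tree kernel $-\delta(\tau-\xb)$, it adds $-(2\Ct/\ep)\ln x/\xb$.

The second is the mixing of the quark operator into the gluon operator. The one-loop evolution kernel \cite{KP}, convoluted with the quark kernel $1/v$, gives
\begin{equation}
\frac{2C_F}{\ep}\int_0^1\frac{dv}{v}\left[\theta(x-v)\frac{v\xb}{x}-\theta(v-x)\frac{\bar vx}{\xb}\right]
\simeq\frac{2C_F}{\ep}\,\frac{x\ln x}{\xb}\;.\label{mix}
\end{equation}
The sum of the two counterterms cancels the pole in Eq.~(\ref{exp}), as factorization requires.

A finite term accompanies Eq.~(\ref{mix}). The tree-level four-quark operator has the structure $\gamma_\perp^\mu\otimes\gamma_{\perp\mu}$, and differs from the product of distribution-amplitude operators by an evanescent operator. The matrix element of the latter must be subtracted, as in the nonsinglet case \cite{BH,BY}. The quark loop with two external gluons is proportional to $\slashed P\Sigma$. In the tree-level operator it is contracted as $\gamma_\perp^\mu\slashed P\Sigma\gamma_{\perp\mu}=2(1+\ep)\slashed P\Sigma$. In the standard $\overline{\rm MS}$ singlet operator, where $\slashed{\bar n}\gamma_5$ is an antisymmetrized product of three Dirac matrices \cite{Larin}, the trace does not depend on $\ep$. Hence Eq.~(\ref{mix}) must be multiplied by $1+\ep$, which adds $2C_Fx\ln x/\xb$. After the $\omega$ integration, the renormalized two-gluon kernel is
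\begin{equation}
T(x)=\left(2C_F-\frac{C_A}{\xb}\right)\left(L-\frac{\ln x}{2}\right)\ln x
+C_F\left(5+\frac1\xb\right)\ln x+C_A\,\frac{(\xb-x)D(x)-2x\ln x}{\xb}\;.\label{T}
\end{equation}

Next we calculate the pure-singlet kernel. The two diagrams are those of $t_{11}$ and $t_{12}$, with the external gluons replaced by a color-singlet quark pair with spinors $\bar u'$ and $v'$. Only the axial part of the new quark line couples to a pseudoscalar meson. Summed over both orderings, the line changes the gluon propagator $-ig^{\nu\mu}/k^2$ into
\begin{equation}
\frac{ig^2}{2N_c}\,\frac{Y^{\nu\mu}}{G_0G_1}\left(\frac1{G_x}+\frac1{G_{\xb}}\right)\;,\qquad
Y^{\nu\mu}=-\beta\,\Omega^{\nu\mu}+2P^\nu k_\lambda\Omega^{\lambda\mu}-2P^\mu k_\lambda\Omega^{\lambda\nu}\;,
\end{equation}
where $\Omega^{\mu\nu}=\frac12\bar u'\slashed r[\gamma_\perp^\mu,\gamma_\perp^\nu]v'$.

Both diagrams are proportional to the single structure $\bar u\gamma_\mu\gamma_\nu\Omega^{\mu\nu}$. Its coefficient is $-\alpha\beta-2\kappa/(1-\ep)$ when the gluon starts on the quark line, and $\kappa/[(1-\ep)(\alpha+1)]$ when it starts on the Wilson line. The projection (\ref{proj}) turns the structure into $-f_M^{j'}\bar u\Sigma$ for a pair of flavor $j'$. We thus obtain Eq.~(\ref{norm}) with $1/\xb$ replaced by $a[I(x)+I(\xb)]$, where
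\begin{equation}
I(x)=\av{\frac{1}{G_0G_xG_1Q_0}\left[-\alpha\beta+\frac{\kappa}{1-\ep}\left(\frac1{\alpha+1}-2\right)\right]}
=\frac{2-\ep}{\ep\xb}\,by+\frac{c}{\ep^2(1-\ep)x}\left(\Phi-\frac y\xb\right)\;.
\end{equation}
In the last step we used $\alpha\beta=G_0-\kappa$ and the integrals in $t_{11}$ and $t_{12}$. The expansion is
\begin{equation}
I(x)=c\left\{\frac1\ep\left(\frac{\ln\xb}{x}-\frac{\ln x}{\xb}\right)+\frac{\ln^2x}{2\xb}-\frac{\ln^2\xb}{2x}
-\frac{2\ln x}{\xb}+\frac{\ln\xb}{x}-\frac{D(\xb)}{x}\right\}\;.
\end{equation}
The pole is antisymmetric and cancels in $S(x)=I(x)+I(\xb)$. The pure-singlet kernel is therefore finite, and independent of the treatment of $\gamma_5$:
\begin{equation}
S(x)=-\frac{\ln x+D(x)}{\xb}-\frac{\ln\xb+D(\xb)}{x}\;.\label{S}
\end{equation}

Its sign and normalization can be tested. At fixed $\tau=\alpha+1$, the coefficient of $1/\ep$ in $I$ is $\theta(\xb-\tau)\tau/(\xb\tb)-\theta(\tau-\xb)\tb/(x\tau)$. The associated scale dependence must cancel that of the gluonic term in Eq.~(\ref{tree}). This demands the mixing term
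\begin{equation}
\frac{d\phi^G(\tau)}{d\ln\mu^2}\supset6a\int_0^1dx\,\phi^1(x)\left[\theta(x-\tau)\frac{\tau^2}{x}-\theta(\tau-x)\frac{\tb^2}{\xb}\right]\;.
\end{equation}
It vanishes for the asymptotic $\phi^1$, and gives $dB_2/d\ln\mu^2\supset18a\,a_2^1$, in agreement with Eq.~(\ref{evol}).

Collecting the pieces, the singlet contribution to the relations (\ref{rel}) is
\begin{equation}
H_i^{\rm sing}={\cal N}f_M^\Sigma\,\frac{\alpha_s}{4\pi}\int_0^1dx\left\{\phi^1(x)\,S(x)
-\frac{\phi^G(x)}{3x\xb}\left[T(x)-k_i(x)\right]\right\}\;,\qquad i=0,T\;.\label{main}
\end{equation}
It holds throughout the large-recoil region and for arbitrary distribution amplitudes. The kernels $S$ and $T$ grow only logarithmically at the end points, so the convolutions converge. Adding the nonsinglet result of \cite{BH,BY} gives $H_i$ completely at order $\alpha_s^2$.

For the lowest Gegenbauer moments the integrals follow from
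\begin{equation}
\int_0^1dx\,x^{n-1}D(x)=\frac1{n^2}\sum_{m=1}^n\frac1m+\frac1n\sum_{m>n}\frac1{m^2}\;.
\end{equation}
With $N_c=3$ in the second line, we find
\begin{align}
\int_0^1dx\,\phi^1S&=6-\pi^2+\left(\frac{39}4-\pi^2\right)a_2^1=-3.87-0.12\,a_2^1\;,\label{mS}\\
\int_0^1dx\,\frac{\phi^GT}{x\xb}&=5B_2\left(\frac L{36}+\frac{89}{108}-\frac{\pi^2}{12}\right)\;.\label{mT}
\end{align}
The pure-singlet term is thus almost independent of the shape of the quark distribution amplitude.

At maximal recoil $F_0=F_+$, and only $H_T$ is needed. The limit $\rho\to1$ of Eq.~(\ref{hard}) is
\begin{equation}
k_T(x)\simeq-2C_F\left[\frac1x+\frac{1+x}{x^2}\ln\xb\right]
-\frac{2\Ct}{\xb}\left[2\ln\frac{m_B}{\mu}\ln x+\ln^2x+\Li(\xb)\right]\;,
\end{equation}
and we arrive at
\begin{equation}
H_T^{\rm sing}={\cal N}f_M^\Sigma\frac{\alpha_s}{4\pi}\left\{6-\pi^2+\left(\frac{39}4-\pi^2\right)a_2^1
-\frac53B_2\left[\frac L{36}-\frac1{54}\ln\frac{m_B}{\mu}+\frac{19\pi^2}{54}-\frac{2311}{648}\right]\right\}\;.\label{q0}
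\end{equation}
The derivative of the curly bracket with respect to $\ln\mu^2$ is $-5B_2/81$. This cancels the mixing of $B_2$ into the leading term $3{\cal N}f_M^j(1+a_2^j)$, and reproduces the other off-diagonal entry of Eq.~(\ref{evol}).

To illustrate the size of the effect, we take $\mu=1.5$ GeV, $\alpha_s=0.35$, $f_\pi=0.130$ GeV, $f_B=0.19$ GeV and $a_2^j=0$. For $\phi_B^+=\omega e^{-\omega/\lambda_B}/\lambda_B^2$ with $\lambda_B=0.40$ GeV, we have $L=0.64$ and ${\cal N}=0.044$ GeV$^{-1}$. The curly bracket in Eq.~(\ref{q0}) becomes $-3.87+0.165B_2$.

Table~\ref{tbl} lists the singlet term relative to the leading term $3{\cal N}f_M^j$. In this ratio $f_B$ cancels, and $\lambda_B$ enters only through $L$. For $B\to\eta'$ the total is $(-12\pm2)\%$ with the range $B_2=4.6\pm2.5$ \cite{AP} used in \cite{CKL}, the error being from $B_2$ alone. It stays negative over the conservative range $|B_2|\leq20$ of \cite{BJ}.

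\begin{table}[ht]
\begin{tabular}{l|cccc}\hline
 & $B\to\eta$ & $B\to\eta'$ & $B_s\to\eta$ & $B_s\to\eta'$\\\hline
$f_M^\Sigma/(3f_M^j)$ & 0.18 & 1.39 & $-0.13$ & 0.64\\
pure-singlet term (\%) & $-2.0$ & $-15$ & $+1.4$ & $-6.9$\\
two-gluon term per unit $B_2$ (\%) & $+0.08$ & $+0.64$ & $-0.06$ & $+0.30$\\\hline
\end{tabular}
\caption{Singlet contribution to $H_T$ at maximal recoil, divided by the leading-order $H_T$. The same logarithms are used for $B$ and $B_s$.}\label{tbl}
\end{table}

These numbers are leading-power estimates. They are proportional to $\alpha_s$ at a low scale, and the logarithm of $m_B/\mu$ has not been resummed. Corrections of relative order $m_{\eta'}^2/(2E\omega)$, including those from the higher-twist anomaly matrix element, may be sizable and are not included.

We finally compare with earlier work. In the PQCD formulas of \cite{CKL}, the gluonic parts of the three $\hat F_i$ differ by terms with an extra factor of the gluon momentum fraction $x_2$. Without transverse momenta the hard function there is proportional to $1/x_2$. The differences then reduce to $\int dx_2\,\phi^G/(x_2\xb_2)=0$, in accord with Eq.~(\ref{tree}). The splitting of about $-0.4\times10^{-3}$ between $F_T^{B\eta'}$ and $F_+^{B\eta'}$, implied by Table I of \cite{CKL}, therefore has no counterpart in the collinear limit. The leading-power result is instead
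\begin{equation}
\left[\hat F_T^{B\eta'}(0)-R_TF_+^{B\eta'}(0)\right]_{\rm sing}\approx(2.5-0.11B_2)\times10^{-3}\;.
\end{equation}
At $B_2=4.6$ it has the opposite sign and is five times larger. It is comparable to the whole gluonic contribution, $2.8\times10^{-3}$, found in \cite{CKL}.

In the sum rules \cite{BJ,DM,MR} the leading-twist singlet contribution vanishes with $\phi^G$. The analogue of Eq.~(\ref{S}) would arise there at two loops. Equation~(\ref{q0}) shows that, in the form-factor relation, this term exceeds the two-gluon one unless $|B_2|\gtrsim20$.

The SCET analysis of nonleptonic decays \cite{WZ} treats the singlet part of $\int d\tau\,\Xi_M$ as a free parameter. Equations~(\ref{mS}) and (\ref{mT}) now predict it. For the $s\bar s$ state $\eta_s$ in $B$ decay they give $-\int d\tau\,\Xi_{\eta_s}\approx-0.8\times10^{-3}$, with little sensitivity to $B_2$. The fitted values of $F_+^{B\eta_s}(0)$, near $-0.07$ and $-0.10$ \cite{WZ}, are about a hundred times larger. If such values persist, they must come from the soft overlap or from power corrections.

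\section{CONCLUSION}

We have obtained the flavor-singlet terms in the large-recoil relations among the $B\to\eta^{(\prime)}$ form factors at order $\alpha_s^2$, where they first appear. The two-gluon kernel was calculated in two gauges, and its poles were shown to match the known renormalization of the SCET current and of the distribution amplitudes. The pure-singlet quark kernel is finite, and gives a contribution fixed almost entirely by the decay constants. It lowers the spectator-scattering term by about 15\% in $B\to\eta'$ and 7\% in $B_s\to\eta'$, and changes it by 2\% or less for the $\eta$ meson. The singlet part of the soft overlap remains a nonperturbative input. Once $F_+$ is known, however, $F_0$ and $F_T$ follow at leading power with the same perturbative accuracy as for a pion.

\appendix
\section{LIGHT-CONE GAUGE}

In the gauge $r\cdot A=0$ the Wilson line is absent, and the source emits one transverse gluon with fraction $\tau$. Diagrams that differ by instantaneous exchanges are combined below, and labelled as in Eq.~(\ref{list}).

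The diagrams 1, 2 and 6 form the radiative jet function with one external gluon \cite{LNSW}. Its bare value is $1+a(C_F-C_A)\,b\,x^{-\ep}(2/\ep-4-\ep)$, so that
\begin{equation}
t_1'+t_2'+t_6'\simeq(C_A-C_F)\,by\left(\frac2\ep-4-\ep\right)\;.
\end{equation}
The Abelian box is unchanged, $t_4'=t_4$. The remaining Abelian diagram is
\begin{equation}
t_3'=-2\Ct\av{\frac{\kappa[(\eh+x)/\alpha-1-\ep]-\ep\bar\alpha\bb}{G_0Q_xQ_1}}
\simeq-\Ct\,\frac{by}{\xb}\left(\frac{2x}\ep+2-x-2\ep\xb\right)\;.
\end{equation}

In the other three diagrams we integrate over $\beta$ and $k_\perp$ at fixed $\tau$. Put $\sigma=\tau-\xb$ and
\begin{equation}
w_0=(\tau\tb)^{-\ep}\;,\qquad w_+=\theta(\sigma)\left(\frac{\sigma\tb}{x}\right)^{-\ep}\;,\qquad
w_-=\theta(-\sigma)\left(\frac{-\sigma\tau}{\xb}\right)^{-\ep}\;.
\end{equation}
Then $t_i'=C_A\Gamma(\ep)[\mu^2e^{\gamma_E}/(2E\omega)]^\ep\int_0^1d\tau\,h_i$, with
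\begin{align}
h_7&=w_0\left[\frac{\ep\tau+\tb}{(1-\ep)\xb}+\frac{\xb+\tb}{\sigma}\right]
-\frac{w_+}{x}\left[\frac{\eh\sigma}{\xb}+\frac{\xb}{\tau}+\frac{\sigma\tb}{(1-\ep)\xb\tau}+\frac{2\tb}{\sigma}\right]\;,\nonumber\\
h_8&=(w_0-w_+-w_-)\left[\frac{1+\ep}{(1-\ep)\xb}+\frac1x\left(\frac{\eh\tb-\sigma}{\tau}+\frac\tb\sigma-\eh\right)\right]\;,\nonumber\\
h_{11}&=\frac{2(\xb-x)}{(1-\ep)\xb}\left(\frac1\tau-\frac1\tb\right)\left(\tau w_0-\frac\sigma xw_+\right)
-w_0\left(1+\frac2\sigma\right)+\frac{4w_+}{\sigma}\;.
\end{align}
The unregulated poles $w_0/\sigma$ cancel in the sum, so no prescription for the gauge denominator is needed. The $\tau$ integration gives
\begin{equation}
t_7'+t_8'+t_{11}'\simeq C_A\frac{1+\ep}{1-\ep}\,\frac{c}{\ep^2}\,\frac{(x-\xb)(\Phi-y)}{x}
+C_A\frac{by}{1-\ep}\left[\frac1\xb\left(\frac1\ep-\frac32-\frac{3\ep}2\right)-\frac3\ep+\frac92+\frac{5\ep}2\right]\;.
\end{equation}
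The sum of all these contributions equals Eq.~(\ref{bare}) to all orders in $\ep$.

\begin{thebibliography}{99}
\bibitem{BN} M. Beneke and M. Neubert, Nucl. Phys. B {\bf 651}, 225 (2003), hep-ph/0210085.
\bibitem{CKL} Y.-Y. Charng, T. Kurimoto and H.-n. Li, Phys. Rev. D {\bf 74}, 074024 (2006), hep-ph/0609165.
\bibitem{BJ} P. Ball and G. W. Jones, JHEP {\bf 08}, 025 (2007), arXiv:0706.3628.
\bibitem{DM} G. Duplan\v{c}i\'c and B. Meli\'c, JHEP {\bf 11}, 138 (2015), arXiv:1508.05287.
\bibitem{MR} B. Meli\'c and M. Reboud, JHEP {\bf 10}, 025 (2025), arXiv:2507.13734.
\bibitem{WZ} A. R. Williamson and J. Zupan, Phys. Rev. D {\bf 74}, 014003 (2006), hep-ph/0601214.
\bibitem{BF} M. Beneke and T. Feldmann, Nucl. Phys. B {\bf 592}, 3 (2001), hep-ph/0008255.
\bibitem{BKY} M. Beneke, Y. Kiyo and D. Yang, Nucl. Phys. B {\bf 692}, 232 (2004), hep-ph/0402241.
\bibitem{BH} T. Becher and R. J. Hill, JHEP {\bf 10}, 055 (2004), hep-ph/0408344.
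\bibitem{BY} M. Beneke and D. Yang, Nucl. Phys. B {\bf 736}, 34 (2006), hep-ph/0508250.
\bibitem{BBHL} G. Bell, M. Beneke, T. Huber and X.-Q. Li, Nucl. Phys. B {\bf 843}, 143 (2011), arXiv:1007.3758.
\bibitem{FKS} T. Feldmann, P. Kroll and B. Stech, Phys. Rev. D {\bf 58}, 114006 (1998).
\bibitem{KP} P. Kroll and K. Passek-Kumeri\v{c}ki, Phys. Rev. D {\bf 67}, 054017 (2003), hep-ph/0210045.
\bibitem{BF03} M. Beneke and T. Feldmann, Nucl. Phys. B {\bf 685}, 249 (2004), hep-ph/0311335; C. W. Bauer, D. Pirjol and I. W. Stewart, Phys. Rev. D {\bf 67}, 071502 (2003).
\bibitem{AGS} L. F. Abbott, M. T. Grisaru and R. K. Schaefer, Nucl. Phys. B {\bf 229}, 372 (1983).
\bibitem{Larin} S. A. Larin, Phys. Lett. B {\bf 303}, 113 (1993).
\bibitem{AP} A. Ali and A. Ya. Parkhomenko, Eur. Phys. J. C {\bf 30}, 183 (2003).
\bibitem{LNSW} Z. L. Liu, M. Neubert, M. Schnubel and X. Wang, arXiv:2112.00018.
\end{thebibliography}

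\end{document}
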